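\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ainfty}{{$A_\infty$\ }}

\begin{document}

\title{Floer cohomology, flips, and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

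\begin{abstract}
We give a short proof of the theorem of Charest and Woodward that a small
blow-up or reverse flip of a compact rational symplectic manifold, centered at
a point, contains a Lagrangian torus with non-zero Floer cohomology. No neck is
stretched. Over the formal neighborhood of a critical local system, the disks
of least area make the Floer complex into a Koszul complex, and the exactness
of that complex absorbs the contributions of all other disks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Floer cohomology of a Lagrangian submanifold of a compact symplectic
manifold can fail in two ways. Holomorphic disks may keep the differential from
squaring to zero, and if this obstruction can be removed the resulting
cohomology may vanish. To exclude either failure one would seem to need some
hold on all disks, including those that travel far from the Lagrangian.
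Charest--Woodward \cite{cw} proved that the surgeries of the minimal model
program create tori for which neither failure occurs. The aim of this paper is
to prove their theorem by counting only the disks of least area.

We first describe the surgeries. A \emph{reverse simple flip with trivial
center} turns a symplectic manifold $X_-$ of dimension $2n$ into a symplectic
manifold $X_+$ by exchanging a projective space $\P^{n_--1}$ for a projective
space $E=\P^{n_+-1}$, the \emph{exceptional locus}. Here $n_++n_-=n+1$ and
$n_+>n_-$, and the normal bundle of $E$ is $\cO(-1)^{\oplus n_-}$. For $n_-=1$
the surgery is the blow-up of a point. The \emph{multiplicity} of the surgery
is
\[ m=\dim QH(X_+)-\dim QH(X_-). \]
Near $E$ the manifold $X_+$ agrees with a standard ball bundle $U_{a,r}$, in
which the lines of $E$ have area $ma$ and the fibers have capacity $r$; see
Definition \ref{model}. The exceptional locus is \emph{small} when the ratio
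$a/r$ is small.

Floer cohomology is meant in the sense of \cite{cw}. A symplectic manifold is
\emph{rational} if its symplectic class is. Let $\Lambda$ be the universal
Novikov field over $\C$ in the variable $q$, and $\Lambda^\times$ the group of
elements of valuation zero. A local system on a Lagrangian $L$ is an element $y$
of $\RR(L)=\Hom(\pi_1(L),\Lambda^\times)$. Counts of treed holomorphic disks
define a curved \ainfty algebra $CF(L,y)$ with operations $\mu^d$ and a strict
unit $e$. The set $MC(L,y)$ consists of the odd cochains $b$ of positive
valuation that satisfy the projective Maurer--Cartan equation
$\sum_{d\ge0}\mu^d(b,\dots,b)\in\Lambda e$. Each such $b$ gives a Floer
cohomology group $HF(L,y,b)$. The result to be proved is
\cite[Theorem 1.1]{cw}, here with a smallness condition that depends only on
the dimension.

\begin{theorem}\label{result}
For each $n$ there is a constant $\kappa>0$ with the following property. Let
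$X_+$ be a compact rational symplectic manifold of dimension $2n$ that arises by
a reverse simple flip or blow-up with trivial center and multiplicity $m$.
Suppose that the exceptional locus has a standard neighborhood $U_{a,r}$ with
$a\le\kappa r$. Then $U_{a,r}$ contains a Lagrangian torus $L$ carrying $m$
distinct local systems $y_1,\dots,y_m\in\RR(L)$ and solutions
$b_k\in MC(L,y_k)$ such that
\[ HF(L,y_k,b_k)\cong H(L,\Lambda)\neq\{0\},\qquad k=1,\dots,m. \]
\end{theorem}

The neighborhood $U_{a,r}$ contracts onto $E$. This is how we read the words
``contractible neighborhood'' in \cite{cw}, since an open set containing a
symplectic sphere cannot contract to a point. The torus also lies in a
contractible open set, namely the interior of the part of $U_{a,r}$ over an
affine chart of $E$.

The proof in \cite[Chapters 7 and 8]{cw} stretches the neck around $E$. It
constructs broken Donaldson hypersurfaces and a broken Fukaya algebra, proves
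compactness and gluing theorems for broken disks, and compares the broken and
unbroken algebras through a limit of homotopy equivalences. Unobstructedness is
then a dimension count in the broken manifold. Venugopalan--Woodward \cite{vw}
extend this method to multiple cuts, and Venugopalan--Woodward--Xu \cite{vwx}
use the tori to generate a summand of the Fukaya category of a blow-up.

The torus and its leading order potential in this paper are those of \cite{cw},
and the toric disks are those of Cho--Oh \cite{co}. That the Floer differential
in degree one is given by the derivatives of the potential is known from
\cite{co} and Biran--Cornea \cite[Proposition 3.3.1]{bc}. The associated Koszul
complexes occur in the work of Cho--Hong--Lau \cite{chl} and Smith \cite{smith}
on tori that are unobstructed from the outset. Solving the Maurer--Cartan
equation by induction on energy is the obstruction theory of
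Fukaya--Oh--Ohta--Ono \cite[Section 3.6]{fooo}, and the passage from degree one
to all degrees by the Leibniz rule is as in their \cite[Section 13]{toric}.
Disks of small area are separated from the others by Tonkonog--Vianna \cite{tv}
and Sun \cite{sun}. We have not found in the literature the step that replaces
neck-stretching here, which is to use the exactness of the Koszul complex to
remove the obstructions.

The proof runs as follows. By the monotonicity inequality, a disk of area at
most $2a$ stays in $U_{a,r}$, where $L$ is monotone. The disks of area $a$
define a Laurent polynomial $W$ with $m$ non-degenerate critical points. Let the
local system vary in the formal neighborhood of one of them. To leading order
the Floer complex is then the Koszul complex of the partial derivatives of $W$,
whose cohomology is spanned by the unit. Every obstruction to solving the
Maurer--Cartan equation is a cocycle in this complex, and so it is a coboundary
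plus a multiple of the unit, which is all that the equation asks. The same
exactness singles out a local system for which the generators of degree one are
closed. Nothing needs to be known about the disks of area greater than $2a$,
whose Maslov indices may be negative.

From \cite{cw} we take only the construction of the Fukaya algebra, without
which Theorem \ref{result} has no meaning. It is summarized in Section
\ref{treed}. The other inputs are standard facts about holomorphic disks, stated
where they are used.

\section{The local model}

This section contains the symplectic geometry of the exceptional locus. It costs
nothing to allow arbitrary negative weights in the model, and we do so.

\subsection{Flips and blow-ups}

Let the circle act on $\C^{n+1}$ with integer weights $w=(w_0,\dots,w_n)$.
Assume that each weight is either $1$ or negative, that some weight is negative,
and that
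\[ m:=w_0+\dots+w_n>0. \]
Let $n_+$ be the number of weights equal to $1$, so that $2\le n_+\le n$. Put
\[ \Phi_i=\pi|z_i|^2,\qquad \rho=\sum_{w_i<0}|w_i|\,\Phi_i. \]

\begin{definition}\label{model} Let $a,r>0$.
\begin{enumerate}
\item {\rm (Local model)} $V_a=\{\sum w_i\Phi_i=ma\}/S^1$ is the K\"ahler
quotient. As a complex manifold it is the quotient by $\C^\times$ of the set of
points that have a non-zero coordinate of weight one. Its complex structure is
denoted $J_0$.
\item {\rm (Exceptional locus)} $E=\rho^{-1}(0)\subset V_a$ is a projective
space $\P^{n_+-1}$ whose lines have area $ma$.
\item {\rm (Standard neighborhood)} $U_{a,r}=\rho^{-1}([0,r])\subset V_a$.
\item {\rm (Torus)} $L=\tilde L/S^1\subset V_a$, where
$\tilde L=\{\Phi_0=\dots=\Phi_n=a\}$. Note that $\rho<na$ on $L$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{general}
There is a constant $\kappa>0$, depending only on $w$, with the following
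property. Let $X$ be a compact rational symplectic manifold of dimension $2n$
containing a symplectically embedded copy of $U_{a,r}$ with $a\le\kappa r$. Then
$L\subset X$ has $m$ distinct local systems $y_k$, with solutions
$b_k\in MC(L,y_k)$, such that $HF(L,y_k,b_k)\cong H(L,\Lambda)$.
\end{theorem}

Theorem \ref{result} is the case in which all weights are $\pm1$. Indeed,
reverse simple flips and blow-ups are defined in \cite[Sections 2.1 and 7.5]{cw}
by passing from a negative to a positive level in such a quotient, and for each
$n$ there are finitely many choices of signs. The two meanings of $m$ agree for
the following reason. The cohomology of the exceptional locus
$E_\pm\subset X_\pm$ is generated by the symplectic class, so the restriction
$H(X_\pm)\to H(E_\pm)$ is onto and
\[ \dim H(X_\pm)=n_\pm+\dim H_c(X_\pm-E_\pm). \]
The two complements are diffeomorphic, so the multiplicity is
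$n_+-n_-=\sum w_i$.

\subsection{Toric disks}

Let $\gamma_i\in H_1(L)$ be the class of the $i$-th coordinate circle of
$\tilde L$. These classes generate $H_1(L)$, with the single relation
$\sum w_i\gamma_i=0$. They are distinct and non-zero because $n\ge2$. The next
lemma is the classification of Cho--Oh \cite{co} in the case that we need.

\begin{lemma}\label{toricdisks}
\begin{enumerate}
\item {\rm (Area and index)} A smooth disk in $V_a$ with boundary in $L$ has
area $ja$ and Maslov index $2j$ for some integer $j$. A sphere in $V_a$ has area
$ja$ and Chern number $j$ for some integer $j$.
\item {\rm (Basic disks)} Up to reparametrization, exactly $n+1$ holomorphic
disks of area $a$ in $(V_a,J_0)$ have boundary in $L$ and a boundary marking at
a given point of $L$. Their boundary classes are $\gamma_0,\dots,\gamma_n$. They
are regular, with the point constraint included.
\end{enumerate}
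\end{lemma}

\begin{proof}
A disk $u$ lifts to the level set, with boundary in $\tilde L$. Let $d_i$ be the
winding number of the $i$-th coordinate along the boundary. The area is
$a\sum d_i$. The pull-back of $(T\C^{n+1},T\tilde L)$ is the sum of
$u^*(TV_a,TL)$ and the trivial pair $(\C,\R)$, so the Maslov index is
$2\sum d_i$. A sphere is homotopic to a disk with constant boundary in $L$. This
proves (1).

If $u$ is holomorphic, choose a holomorphic lift to $\C^{n+1}$. Acting by $e^h$,
where $h$ is holomorphic and $\operatorname{Re}h$ has suitable boundary values,
moves the boundary of the lift into $\tilde L$. Each coordinate then has
constant modulus on the boundary, and so is a multiple of a Blaschke product of
degree $d_i\ge0$. For area $a$, one coordinate has degree one and the others are
constant. Conversely, each such map descends to $V_a$ because $n_+\ge2$, and its
boundary is an embedded orbit of a coordinate circle. The pair $u^*(TV_a,TL)$ is
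a holomorphic quotient of a sum of line bundle pairs of index $0$ or $2$. On
each of these the Cauchy--Riemann operator is onto, even when restricted to
sections vanishing at a boundary point. The same follows for the quotient.
\end{proof}

Let $\T=\Hom(H_1(L),\C^\times)$. The functions $Y_i(y)=y(\gamma_i)$ identify
$\T$ with the subgroup $\{\prod Y_i^{w_i}=1\}$ of $(\C^\times)^{n+1}$.

\begin{lemma}\label{critical}
For any signs $\eps_0,\dots,\eps_n\in\{\pm1\}$, the function
$W=\sum\eps_iY_i$ on $\T$ has exactly $m$ critical points, and they are
non-degenerate.
\end{lemma}

\begin{proof}
At a critical point $\eps_iY_i=\lambda w_i$ for some multiplier $\lambda$. The
equation of $\T$ becomes $\lambda^m\prod(\eps_iw_i)^{w_i}=1$, which has $m$
solutions. In logarithmic coordinates the Hessian is the restriction of the form
$\lambda\sum w_iv_i^2$ to the hyperplane $\sum w_iv_i=0$. For this form, the
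hyperplane is the orthogonal complement of the vector $(1,\dots,1)$, whose
square is $\lambda m\neq0$. So the restriction is non-degenerate.
\end{proof}

\subsection{The energy gap}

Let $(X,\omega)$ be any symplectic manifold of dimension $2n$ containing
$U_{a,r}$. Extend $J_0$ to a compatible almost complex structure on $X$, and
measure lengths with the associated metric. Call an almost complex structure
$J$, possibly domain-dependent, \emph{close} if $\|J-J_0\|<1/2$ at every point.
In that case $\omega(v,Jv)\ge|v|^2/2$ and $|Jv|\le3|v|/2$, so every
$J$-holomorphic map satisfies the pointwise inequality
\begin{equation}\label{quasi}
|du|^2\le7\,u^*\omega .
\end{equation}

\begin{lemma}\label{gap} {\rm (Energy gap)}
There is a constant $\kappa>0$, depending only on $w$, such that the following
holds if $a\le\kappa r$. The torus $L$ lies in $\{\rho<r/4\}$. If $S$ is a
compact connected Riemann surface and $u:(S,\partial S)\to(X,L)$ is
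non-constant, holomorphic for a close structure, and of area at most $2a$, then
$u$ misses the hypersurface $\{\rho=r/2\}$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and require $\kappa\le1/(4n)$. This gives the first
assertion. Suppose that $u$ passes through a point $p$ with $\rho(p)=1/2$. The
functions $\Phi_i$ of weight one add up to $ma+\rho$, so one of them, say
$\Phi_0$, is at least $1/(2n)$ at $p$. The functions
\[ \zeta_i=z_i\,(\bar z_0/|z_0|)^{w_i},\qquad i=1,\dots,n, \]
are Darboux coordinates on $\{z_0\ne0\}\subset V_a$, with image the set where
$\Phi_0=ma-\pi\sum_{i\ge1}w_i|\zeta_i|^2$ is positive. On the region
$\{1/4<\rho<1,\ \Phi_0>1/(4n)\}$ all $|z_i|$ are bounded above, and $|z_0|$ is
bounded below, in terms of $w$ alone. So there are constants $\sigma_0,C>0$
depending only on $w$ such that the closed coordinate ball of radius $\sigma_0$
about $p$ lies in this region, and $|d\zeta|\le C$ on the ball. The preimage of
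the ball does not meet $\partial S$. On it the map
$v=\zeta\circ u-\zeta(p)$ satisfies $|dv|^2\le K\,v^*\omega$ with $K=7C^2$, by
\eqref{quasi}.

The usual proof of the monotonicity inequality \cite[Section 4.3]{sikorav} needs
nothing more. For $0<\sigma\le\sigma_0$ let $\alpha(\sigma)$ be the integral of
$v^*\omega$ over $\{|v|<\sigma\}$, and let $\ell(\sigma)$ be the total length of
the restriction of $v$ to $\{|v|=\sigma\}$. Then $\alpha$ is non-decreasing, and
it is positive because $u$ is non-constant and $S$ is connected. For almost
every $\sigma$, the isoperimetric inequality in $\C^n$ and the coarea formula
give
\[ \alpha\le\ell^2/4\pi,\qquad \alpha'\ge\ell/K. \]
Hence $(\sqrt\alpha)'\ge\sqrt\pi/K$, and the area of $u$ is at least
$\pi\sigma_0^2/K^2$. It suffices to take $2\kappa$ smaller than this number.
\end{proof}

From now on $X$ is as in Theorem \ref{general}, with $\kappa$ as in Lemma
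\ref{gap}. The hypersurface $\{\rho=r/2\}$ separates $X$. So Lemmas
\ref{toricdisks} and \ref{gap} have the following consequence.
\begin{equation}\label{local}
\parbox{0.85\textwidth}{A connected configuration of paths in $L$ and of disks
and spheres holomorphic for close structures, which meets $L$ and has total area
at most $2a$, lies in $U_{a,r}$. It has area $ja$ and total Maslov index $2j$
for some $j\in\{0,1,2\}$.}
\end{equation}
In particular, every non-constant disk has area at least $a$.

\section{Fukaya algebras}

In this section we compute the few structure coefficients of the Fukaya algebra
that the proof requires. Fix an orientation and a spin structure on $L$.

The torus $L$ is rational, as the construction of \cite{cw} requires. Indeed $a$
is rational, since $ma$ is the area of a sphere. Any class in $H_2(X,L)$ is a
closed class plus an integer combination of basic disks. So all areas lie in
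$\hbar\Z$ for some rational $\hbar>0$. We write
\begin{equation}\label{sk}
s=q^\hbar,\qquad q^a=s^k ,
\end{equation}
where $k$ is a positive integer.

\subsection{Treed disks}\label{treed}

We summarize the definition of $CF(L,y)$ from \cite[Sections 4.2--4.6]{cw}.

\begin{enumerate}
\item {\rm (Generators)} Choose a Morse--Smale pair on $L$ whose function $F$
has a single local maximum $x_M$. The degree $|x|$ of a critical point is the
codimension of its unstable manifold $W^-(x)$ under the downward gradient flow,
so that $|x_M|=0$. Let $G$ be the span of the critical points. The algebra has
two further generators, $e$ of degree $0$ and $f$ of degree $-1$. The operations
respect the degree modulo two.

\item {\rm (Perturbations)} Choose a Donaldson hypersurface $D\subset X-L$ whose
intersection number with any disk is a fixed positive multiple of the area.
Choose an almost complex structure $J_D$ preserving $TD$. It may be any element
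of a comeager set of such structures in a $C^0$-neighborhood of $J_0$, and the
neighborhood may be made as small as we like by taking $D$ of high degree. For
each combinatorial type of domain, choose a domain-dependent perturbation of
$(J_D,F)$, with almost complex structures in the same neighborhood. This is done
by induction on the type, and the permitted choices are comeager among the
extensions of the data already chosen on lower strata. We take the neighborhood
so small that each of its elements is close, and is joined to $J_0$ by a path of
close structures.

\item {\rm (Composition maps)} A \emph{treed disk} $u$ is a tree of perturbed
holomorphic disks and spheres, joined along the boundary by perturbed gradient
lines in $L$ that flow from the inputs toward the output. Its intersections with
$D$ are recorded by $N(u)$ ordered interior markings. One sets
\[ \mu^d(x^1,\dots,x^d)=\sum_{x^0,u}\pm\frac{1}{N(u)!}\,y(\partial u)\,
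q^{A(u)}\,x^0 . \]
Here $A(u)$ is the area, the sign is the orientation sign times a sign depending
on the degrees of the inputs, and the sum is over rigid treed disks. If $I(u)$
is the total Maslov index, these satisfy
\begin{equation}\label{degree}
|x^0|=|x^1|+\dots+|x^d|+2-d-I(u).
\end{equation}

\item {\rm (Units)} The element $e$ is a strict unit. The term of area zero in
$\mu^1(f)$ is $e-x_M$. Apart from this term and the products $\mu^2(e,\cdot)$
and $\mu^2(\cdot,e)$, all operations take values in $G$.

\item {\rm (Classical limit)} The element $\mu^0$ has no term of area zero. On
$G$, the terms of area zero in $\mu^1(x)$ and $(-1)^{|x|}\mu^2(x,x')$ are the
Morse differential and the Morse cup product.
\end{enumerate}

By \cite[Theorem 4.1]{cw}, these maps satisfy the \ainfty relations, and
different choices give homotopy equivalent algebras with corresponding
Maurer--Cartan solutions and Floer cohomology. We are therefore free to make
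convenient choices.

The moduli spaces do not depend on $y$, so the coefficient of each power of $q$
in $\mu^d$ is a Laurent polynomial on $\T$. Since no generator has degree less
than $-1$, the following expansion will make many terms vanish. By \eqref{local}
and \eqref{degree},
\begin{equation}\label{expand}
\mu^d\equiv\mu^d_0+s^k\mu^d_1+s^{2k}\mu^d_2\pmod{s^{2k+1}},
\qquad \deg\mu^d_j=2-d-2j .
\end{equation}

\subsection{Disks of least area}

Identify $L$ with $(\R/\Z)^n$, with coordinates $\theta_1,\dots,\theta_n$, and
let $x_M$ be the origin. For a close, domain-independent structure $J$, let
$\M(J)$ be the space of $J$-holomorphic disks of area $a$ with a boundary
marking $z_0$ mapping to $x_M$, modulo reparametrization. These disks have
Maslov index two, so the expected dimension is zero. Lemma \ref{gap}, applied to
both $X$ and $V_a$, shows that $\M(J_0)$ consists of the basic disks. Let
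$\eps_0,\dots,\eps_n$ be their orientation signs, and put
\[ W=\sum_{j=0}^n\eps_jY_j,\qquad
\partial_iW=\sum_{j=0}^n\eps_j\langle d\theta_i,\gamma_j\rangle Y_j . \]
The functions $\partial_iW$ are the derivatives of $W$ along a basis of
invariant vector fields on $\T$.

\begin{lemma}\label{count}
For generic $J_D$, every element of $\M(J_D)$ is regular and transverse to $D$.
For each non-zero $\gamma\in H_1(L)$, finitely many elements have boundary class
$\gamma$. Their signed count is $\eps_j$ if $\gamma=\gamma_j$, and is zero if
$\gamma$ is none of the $\gamma_j$.
\end{lemma}

\begin{proof}
By Lazzarini's theorem \cite{laz}, a non-constant holomorphic disk can be cut
into pieces, each of which covers a simple disk, and its class is the sum of the
classes of those simple disks with the covering multiplicities. Disks of the
least area $a$ are therefore simple. They are not contained in $D$, since their
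boundaries lie in $L$, and so they have injective points outside $D$. By varying
$J_D$ near such points, one makes these disks regular
\cite[Chapter 3]{ms}. The same variations make tangency to $D$ a condition of
codimension two \cite[Section 6]{cm}. (Both references treat closed curves. The
proofs use only an interior injective point and unique continuation, and apply
unchanged to disks.) Since $\M(J_D)$ has dimension zero, no tangency occurs.

Join $J_D$ to $J_0$ by a generic path of close structures. A Gromov limit of
disks of area $a$ with boundary class $\gamma\ne0$ has a non-constant disk
component, and this component takes all of the area. With only one marking,
stability then allows no further component. So the disks with boundary class
$\gamma$ form a compact oriented cobordism, and Lemma \ref{toricdisks} gives the
count.
\end{proof}

\subsection{Leading order terms}

Fix $J_D$ as in Lemma \ref{count}. Give $L$ the flat metric and take
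$F=\sum F_i(\theta_i)$, where $F_i$ has just two critical points, a
non-degenerate maximum at $0$ and a non-degenerate minimum at some $c_i\neq0$.
The critical points $x_I$ of $F$ are indexed by the subsets
$I\subset\{1,\dots,n\}$ of coordinates that are at their minimum, and
$|x_I|=\#I$. Write $x_i=x_{\{i\}}$. The Morse differential vanishes. Thus $G$,
with the cup product, is the exterior algebra on $x_1,\dots,x_n$, with unit
$x_M=x_\emptyset$.

The subtorus $H_i=\{\theta_i=c_i\}$ is invariant under the gradient flow, and
\[ W^-(x_i)=H_i-\bigcup_{j\ne i}H_j . \]
The set $\M(J_D)$ is countable. So by Sard's theorem we may choose the $c_i$
such that the boundary of each disk in $\M(J_D)$ is transverse to every $H_i$
and misses every $H_i\cap H_j$ with $i\ne j$.

\begin{proposition}\label{leading} {\rm (Leading order terms)}
The perturbations can be chosen so that, for $i=1,\dots,n$,
\[ \mu^2_0(f,x_i)=\mu^2_0(x_i,f)=0,\qquad
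\mu^1_1(x_i)=\pm(\partial_iW)\,x_M . \]
\end{proposition}

\begin{proof}
The three elements have degree zero and lie in $G$, so they are multiples of
$x_M$. Their coefficients count treed disks of area $0$ or $a$ that have an
input at $x_i$ and the output at $x_M$. Let $N$ be the intersection number of
$D$ with a disk of area $a$. Only the finitely many types with at most $N+2$
inputs and interior markings in all are involved, and the inductive choice of
perturbations on these types involves no other types. Small data on lower strata
have small extensions, and the permitted extensions are dense. So there is a
sequence of permitted perturbation systems converging smoothly, on these types,
to the unperturbed pair $(J_D,F)$. We show that any system far enough along the
sequence has the stated properties.

Consider a sequence of such treed disks for these systems. By Gromov compactness
a subsequence converges to a treed disk for $(J_D,F)$, possibly with bubbles and
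broken gradient lines. Follow the path in the limit from the input $x_i$ to the
output $x_M$. The function $F$ does not increase along gradient lines or across
constant disks, whereas $F(x_M)>F(x_i)$. So the path crosses a non-constant disk
$u$. This is impossible in area zero, which proves the statement about
$\mu^2_0$.

In area $a$, the disk $u$ takes all of the area, and every other disk or sphere
in the limit is constant. Let $z_1$ and $z_0$ be the points where the path
enters and leaves $u$. A broken gradient line ending at $x_M$ is constant, so
$u(z_0)=x_M$ and $u\in\M(J_D)$. Since $H_i$ is closed and invariant,
$u(z_1)\in H_i$. By the choice of the $c_i$, the point $u(z_1)$ lies in
$W^-(x_i)$, and so the incoming line is unbroken. Since $u$ is transverse to
$D$, each of its $N$ intersections with $D$ is the limit of exactly one interior
marking. Hence there are no constant spheres. There are no constant disks
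either, since with a single input some constant disk would have fewer than three
special points. The limit is thus described by a triple
\[ u\in\M(J_D),\qquad z_1\in(u|_{\partial})^{-1}(H_i),\qquad
\text{an ordering of }u^{-1}(D), \]
where $u|_\partial$ is the restriction of $u$ to the boundary.

Each such triple is a transversally cut out treed disk for $(J_D,F)$. The
argument just given, applied to the unperturbed pair, shows that the set of
triples is compact, and hence finite. By the implicit function theorem and the
convergence above, the treed disks counted by $\mu^1_1(x_i)$ are eventually in
bijection with the triples, with the same signs and boundary classes.

The moduli space is oriented as a fiber product, and the interior markings and
$D$ carry complex orientations. So, up to an overall sign, the sign of a triple
is the sign $\eps(u)$ of $u$ in $\M(J_D)$ times the sign of the intersection of
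$u|_\partial$ with $H_i$ at $z_1$. The $N!$ orderings cancel the weight $1/N!$,
and the sum over $z_1$ gives $\langle d\theta_i,\partial u\rangle$. The
coefficient of $x_M$ is therefore
\[ \pm\sum_{u\in\M(J_D)}\eps(u)\,\langle d\theta_i,\partial u\rangle\,
y(\partial u), \]
which is $\pm\partial_iW$ by Lemma \ref{count}.
\end{proof}

\section{Koszul complexes}

The rest of the proof is algebra. Let $\nu^d$ be the operations of a strictly
unital curved \ainfty algebra, and let $b$ be an odd element for which the sums
below converge. The deformed operations $\nu^d_b$ are obtained by inserting $b$
in all possible ways. They again form a strictly unital curved \ainfty algebra,
with curvature $\nu^0_b=\sum_d\nu^d(b,\dots,b)$, and deforming by $b$ and then
by $b'$ is the same as deforming by $b+b'$. Put
$x\cdot x'=(-1)^{|x|}\nu^2_b(x,x')$. We use the \ainfty relations with at most
two inputs, in the following form.
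\begin{enumerate}
\item {\rm (Bianchi identity)} $\nu^1_b(\nu^0_b)=0$. Also $\nu^1_b(e)=0$.
\item {\rm (Square zero)} If $\nu^0_b$ is a multiple of $e$ then
$(\nu^1_b)^2=0$.
\item {\rm (Leibniz rule)} The expression
$\nu^1_b(x\cdot x')-\nu^1_b(x)\cdot x'-(-1)^{|x|}x\cdot\nu^1_b(x')$ is a signed
sum of terms $\nu^3_b$ having $\nu^0_b$ as an argument. Multiples of $e$ in
$\nu^0_b$ contribute nothing to these terms.
\end{enumerate}

\subsection{Maurer--Cartan solutions}

Let $\cO$ be a commutative $\C$-algebra and $R=\cO[[s]]$.

\begin{lemma}\label{lift} {\rm (Lifting lemma)}
Let $(A,\nu)$ be a $\Z_2$-graded strictly unital curved \ainfty algebra that is
free of finite rank over $R$. Suppose that, for some $k\ge1$,
\begin{enumerate}
\item[(a)] $\nu^0\in Re+s^{2k+1}A$;
\item[(b)] $\nu^1=s^k\delta$, where the reduction $\partial$ of $\delta$ modulo
$s$ has the property that every even element of $\ker\partial$ lies in
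$\im\partial+\C e$.
\end{enumerate}
Then there is an odd $b\in s^{k+1}A$ with $\nu^0_b\in Re$. The operator
$\delta_b=s^{-k}\nu^1_b$ reduces to $\partial$ modulo $s$, and every even
element of $\ker\delta_b$ lies in $\im\delta_b+\C[[s]]\,e$.
\end{lemma}

\begin{proof}
For any odd $b\in s^{k+1}A$ we have $\nu^1_b\equiv\nu^1$ modulo $s^{k+1}$. So
$\delta_b$ is defined and reduces to $\partial$. Suppose that
\[ \nu^0_b=\phi\,e+s^j\alpha,\qquad \phi\in R,\quad j\ge2k+1, \]
with $\alpha$ even. By (a), this holds for $b=0$ and $j=2k+1$. The Bianchi
identity gives $\delta_b\alpha=0$. By (b), there are an odd $\eta\in A$ and
$\lambda\in\C$ with $\alpha\equiv\delta_b\eta+\lambda e$ modulo $s$. Put
$b'=b-s^{j-k}\eta$, which again lies in $s^{k+1}A$. Since $2(j-k)\ge j+1$, the
terms of second and higher order in $\eta$ vanish modulo $s^{j+1}$, and
\[ \nu^0_{b'}\equiv\nu^0_b-s^j\delta_b\eta\equiv(\phi+\lambda s^j)\,e
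\pmod{s^{j+1}}. \]
Repeating this step produces a sequence converging $s$-adically to the required
$b$.

For this $b$ we have $\delta_b^2=0$. If $\alpha$ is even and $\delta_b\alpha=0$,
then (b) gives $\alpha=\delta_b\eta+\lambda e+s\alpha'$ with $\lambda\in\C$.
Here $\alpha'$ is again an even element of $\ker\delta_b$. Iterating proves the
last assertion.
\end{proof}

\subsection{The family of local systems}

Fix a critical point $\bar y$ of $W$, and let $\cO$ be the completed local ring
of $\T$ at $\bar y$. Define $t_i\in\cO$ by $\mu^1_1(x_i)=t_ix_M$. By Proposition
\ref{leading} we have $t_i=\pm\partial_iW$. The critical point is non-degenerate
by Lemma \ref{critical}, so
\[ \cO=\C[[t_1,\dots,t_n]],\qquad R=\cO[[s]]=\C[[t_1,\dots,t_n,s]]. \]
Expanding the structure coefficients at $\bar y$, we regard the Fukaya algebra
as an \ainfty algebra over $R$, with the tautological local system
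$H_1(L)\to\cO^\times$. We also regard $G$ as a free $R$-module.

Two adjustments bring this algebra into the form required by Lemma \ref{lift}.
Both concern the generator $f$. By \eqref{expand}, the element $\mu^0_1$ has
degree zero, so $\mu^0_1=h\,x_M$ for some $h\in\cO$. Put
\[ g=s^kf,\qquad b_0=h\,g,\qquad \nu^d=\mu^d_{b_0},\qquad
A=G\oplus Re\oplus Rg . \]
The deformation by $b_0$ trades $x_M$ for $e$ in the curvature, as in
\cite[Section 4.8]{cw}. The rescaling of $f$ makes the differential divisible by
$s^k$. By the (Units) property, $A$ is closed under the operations $\nu^d$, and
$G$ is closed under $\nu^1$ and $\nu^2$.

\begin{proposition}\label{koszul} {\rm (Koszul complex)}
The algebra $(A,\nu)$ satisfies the hypotheses of Lemma \ref{lift}, with $k$ as
in \eqref{sk}. Moreover
\[ \partial g=e-x_M,\qquad \partial x_i=t_ix_M, \]
and on $G/sG$ the product defined by $\nu^2$ is the cup product.
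\end{proposition}

\begin{proof}
For $j\le2$ the element $\mu^d_j(f,\dots,f)$ has degree $2-2d-2j$. It therefore
vanishes unless $d+j\le1$. Hence, modulo $s^{2k+1}G$,
\[ \nu^0\equiv s^k\mu^0_1+s^kh\,\mu^1_0(f)=s^kh\,x_M+s^kh\,(e-x_M)=s^kh\,e . \]
This is (a).

Next, $\nu^1(e)=0$. Since $\mu^1_0$ vanishes on $G$, we have modulo $s^{k+1}G$
\[ \nu^1(g)\equiv s^k(e-x_M),\qquad
\nu^1(x)\equiv s^k\bigl(\mu^1_1(x)+h\,\mu^2_0(f,x)+h\,\mu^2_0(x,f)\bigr)
\quad(x\in G). \]
So $\nu^1=s^k\delta$, and the reduction $\partial$ preserves $G/sG$, where it
has degree $-1$. The formulas for $\partial g$ and $\partial x_i$ follow, the
second from Proposition \ref{leading}. On $G$ we have $\nu^2\equiv\mu^2_0$
modulo $s$, which gives the cup product.

By (a), the error terms in the Leibniz rule for $\nu^1$ are divisible by
$s^{2k+1}$. Dividing the rule by $s^k$ and reducing modulo $s$ shows that
$\partial$ is a derivation of the exterior algebra $G/sG$. Thus
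$(G/sG,\partial)$ is the Koszul complex of the regular sequence $t_1,\dots,t_n$
in $\cO$. Such a complex is a resolution of $\cO/(t_1,\dots,t_n)=\C$
\cite[Corollary 17.5]{eis}, so its cohomology is spanned over $\C$ by $x_M$.
Finally, $A/sA$ is the direct sum of this complex and the acyclic complex
$\cO g\to\cO(e-x_M)$. So its cohomology is spanned over $\C$ by $e$, which gives
(b).
\end{proof}

\subsection{Non-vanishing}

\begin{proof}[Proof of Theorems \ref{general} and \ref{result}]
Keep the critical point $\bar y$ fixed, and let $b$ be given by Lemma \ref{lift}
and Proposition \ref{koszul}.

We first find the local system. Since $\partial(x_i+t_ig)=t_ie$, we can write
\[ t_ie-\delta_b(x_i+t_ig)=s\alpha_i, \]
where $\alpha_i$ is even and $\delta_b\alpha_i=0$. By Lemma \ref{lift},
$\alpha_i=\delta_b\eta_i+\lambda_ie$ with $\eta_i$ odd and
$\lambda_i\in\C[[s]]$. Put $\xi_i=x_i+t_ig+s\eta_i$ and $\tau_i=s\lambda_i$.
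Then
\begin{equation}\label{closed}
\delta_b\,\xi_i=(t_i-\tau_i)\,e,\qquad i=1,\dots,n .
\end{equation}
The substitution $t_i=\tau_i$ is a continuous homomorphism
$R\to\C[[s]]\subset\Lambda$. It takes the tautological local system to a local
system $y\in\RR(L)$ with leading term $\bar y$. It takes $b_0+b$ to an odd
element $b_y$ of positive valuation with $\mu^0_{b_y}\in\Lambda e$, that is, to
an element of $MC(L,y)$.

It remains to compute the cohomology. After the substitution $A$ becomes a free
$\C[[s]]$-module $A_y$, and $A_y\otimes\Lambda=CF(L,y)$ has differential
$\mu^1_{b_y}=s^k\delta_b$. By \eqref{closed}, the elements $\xi_i$ are now
cocycles, and they reduce to $x_i$ modulo $s$. The Leibniz rule holds exactly,
because the curvature is a multiple of $e$. So for each non-empty subset
$I=\{i_1<\dots<i_l\}$ the product
\[ \xi_I=\xi_{i_1}\cdot(\xi_{i_2}\cdot(\;\cdots\;\xi_{i_l})) \]
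is a cocycle. It reduces modulo $s$ to the cup product, which is $\pm x_I$. The
elements
\[ e,\qquad \xi_I\quad(I\ne\emptyset),\qquad g,\qquad \delta_bg \]
reduce to $e$, $\pm x_I$, $g$ and $e-x_M$. Hence they form a basis of $A_y$. In
this basis the differential sends $g$ to $s^k\delta_bg$ and annihilates every
other element. Since $s$ is invertible in $\Lambda$, the classes of $e$ and the
$\xi_I$ form a basis of $HF(L,y,b_y)$. Thus $HF(L,y,b_y)\cong H(L,\Lambda)$ as
$\Z_2$-graded vector spaces.

By Lemma \ref{critical} there are $m$ choices of $\bar y$. The resulting local
systems are distinct because their leading terms are.
\end{proof}

\begin{remark} {\rm (Other local systems)}
It is also shown in \cite[Section 7.5]{cw} that $MC(L,y)$ is non-empty for every
$y\in\RR(L)$. This too follows from Lemma \ref{lift}. Let $\bar y\in\T$ be the
leading term of $y$, and let $\cO$ be the completed local ring at $\bar y$. If
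$\bar y$ is not critical then some $t_i$ is a unit of $\cO$, and the Koszul
complex is acyclic. So the hypotheses of the lemma hold in every case, and the
resulting solution may be specialized at $y$.
\end{remark}

\subsection{Examples}

\begin{example} {\rm (Blow-up of a point)}
For $w=(1,\dots,1,-1)$ we have $m=n-1$. If all signs $\eps_j$ are positive then
\[ W=Y_0+\dots+Y_{n-1}+Y_0\cdots Y_{n-1}, \]
and the critical points are $Y_0=\dots=Y_{n-1}=\lambda$ with
$\lambda^{n-1}=-1$. Theorem \ref{result} applies to the blow-up of any Darboux
ball whose capacity is at most a dimensional constant times the capacity of a
larger Darboux ball containing it concentrically, provided the blow-up is
rational.
\end{example}

\begin{example} {\rm (Orbifold points)}
For $w=(1,\dots,1,-d)$ with $1<d<n$, the model $V_a$ is the total space of
$\cO(-d)\to\P^{n-1}$, which resolves the singularity $\C^n/\Z_d$. Here $X_-$ is
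an orbifold, so Theorem \ref{result} does not apply. Theorem \ref{general} gives
a torus near a small exceptional divisor, with $n-d$ local systems having
non-zero Floer cohomology.
\end{example}

\end{document}
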